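\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\pr{\mathrm{P}}
\def\ex{\mathrm{E}}

\begin{document}

\title[Random self-adjusting search tree]{On a random self-adjusting search tree: distances from the leaves and from the root under an arbitrary request schedule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The keys of $n$ items are given by a uniformly random permutation of $[n]$. The items are inserted into a splay tree and searched for according to a fixed schedule, of any length and with any pattern of repetitions. We prove that the expected fraction of vertices at distance at least $k$ from the nearest descendant leaf decays exponentially in $k$, uniformly in $n$ and in the schedule. B\'ona and Pittel found this decay for the ordinary random binary search tree. We also prove, without amortization, that the mean depth is $O(\log n)$ and the height is $O(\log^2 n)$ with high probability. All three bounds hold simultaneously for every local restructuring rule that brings the requested key to the root, even one that knows the future requests. In this generality the exponential decay and the exponent $2$ are best possible.
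\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and Definitions}
The usual analysis of a random search tree starts from the conditional independence of the two subtrees of the root. This independence is lost when the tree is restructured while in use. We show that the exponential law for the distance from the leaves survives such restructuring, and that the randomness of the key order is enough to produce it.

Throughout, a tree is a binary search tree on a finite set of real keys, and a vertex is identified with its key. Each vertex counts as its own ancestor and descendant. The set $T_v$ of descendants of $v$ consists of consecutive keys of $T$. The {\em rank} $R(v)$ and the {\em height} $H(v)$ are the distances from $v$ to the nearest and to the farthest leaf of $T_v$. The {\em depth} $d(v)$ is the distance from the root.

To serve a {\em request} for a key $x$, we attach $x$ as a leaf if it is absent, and then rearrange the tree. For an integer $\lambda\ge1$, the rearrangement is {\em $\lambda$-local} if
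\begin{itemize}
\item[(L1)] $x$ becomes the root;
\item[(L2)] each vertex that was not an ancestor of $x$ keeps its set of descendants;
\item[(L3)] no vertex acquires more than $\lambda$ new ancestors.
\end{itemize}
The local algorithms of Chalermsook, Goswami, Kozma, Mehlhorn and Saranurak \cite{CGKMS} are of this kind.

A rotation of a vertex lifts it above its parent and enlarges no set of descendants but its own. The {\em move-to-root} rule of Allen and Munro \cite{AM} rotates $x$ until it is the root, so it is $1$-local.

The {\em splay} rule of Sleator and Tarjan \cite{ST} repeats the following step while $x$ has a parent $p$ and a grandparent $g$. If $x$ and $p$ are both left children or both right children, rotate $p$ and then $x$; otherwise rotate $x$ twice. One last rotation of $x$ is made if needed. A rotated parent $p$ gains the descendants $T_g\setminus T_p$, and these sets are disjoint for different steps. So splaying is $2$-local.

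A {\em schedule} is a finite word $\sigma=\sigma_1\sigma_2\cdots$ over the set of {\em items} $[n]=\{1,\dots,n\}$ in which every item occurs. We fix $\sigma$, choose a uniformly random permutation $\pi$ of $[n]$, and request the keys $\pi(\sigma_1),\pi(\sigma_2),\dots$ in turn. This is the key-independent model of Iacono \cite{Ia}. It describes a dictionary ordered by ideal hash values.

Let $\mathcal T_\lambda(\pi)$ be the set of {\em all} trees obtainable from some initial tree by serving these requests with $\lambda$-local rearrangements. The initial tree and the rearrangements may depend on $\sigma$ and $\pi$, and the initial tree may contain keys outside $[n]$. Let $\mathcal T^0_\lambda(\pi)$ consist of the members of $\mathcal T_\lambda(\pi)$ whose key set is exactly $[n]$. It includes every tree grown from the empty tree.

For $\sigma=12\cdots n$ and the move-to-root rule, we get the decreasing binary tree of $\pi^{-1}$, that is, the ordinary random binary search tree.

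\subsection{Recent results}
For the ordinary tree, B\'ona \cite{Bo} showed that the expected fraction of vertices of rank $k$ has a limit $c_k$. Devroye and Janson \cite{DJ} derived these limits from the fringe theory of Aldous \cite{Al}. B\'ona and Pittel \cite{BP} then proved that
\begin{equation}\label{BP}
\gamma e^{-k/\alpha_0}\le 1-\sum_{j\le k}c_j\le \frac{6k+7}{3}\,3^{-k},
\end{equation}
with $\gamma>0$ and $\alpha_0\approx0.373$. Ranks have since been studied in Crump--Mode--Jagers trees \cite{HJ}, plane increasing trees \cite{BP2}, split trees \cite{HIJ} and simply generated trees \cite{MS}. Each of these models has a branching structure.

The standard guarantees for splay trees concern the total cost of many requests. By the working set theorem \cite{ST}, a request for the $w$-th most recently used item has amortized cost $O(\log(w+1))$. Iacono \cite{Ia} showed that this is optimal in the present model. Recently Chmel et al.\ \cite{Ch} proved that on every request sequence the total cost is within a factor $(\log\log n)^{1+o(1)}$ of the optimum.

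Such results do not describe the tree at a given moment. Indeed, for $n\ge4$, suitable requests turn any splay tree into any other tree on the same keys \cite{LT}. Worst-case bounds can be had by changing the data structure \cite{BCFL}. We know of no earlier non-amortized bounds for unmodified splay trees under an arbitrary schedule.

\subsection{Main results}
The letter $C$ denotes absolute constants, and the constants in $O(\cdot)$ are absolute as well. In particular, none of them depends on the schedule or on its length.

\begin{theorem}\label{A}
For every schedule and every $k\ge0$:

{\bf (i)} $\displaystyle \ex\max_{T\in\mathcal T^0_\lambda(\pi)}\#\{v: R(v)\ge k\}\le C\lambda n\,e^{-k/(C\lambda)}$;

{\bf (ii)} $\displaystyle \ex\max_{T\in\mathcal T^0_\lambda(\pi)}\#\{v: H(v)\ge k\}\le C\lambda n\,e^{-\sqrt{k/(C\lambda)}}$.
\end{theorem}

So if $R_n$ is the rank of a uniformly random vertex of the splay tree on $[n]$, then $\ex[\rho^{R_n}]\le C$ for an absolute $\rho>1$. The largest rank is $O(\log n)$ with high probability. By \eqref{BP}, part {\bf (i)} cannot hold with decay faster than exponential.

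\begin{theorem}\label{B}
Let $n\ge2$ and $u\ge0$. For every schedule, with probability at least $1-e^{-u}$, every $T\in\mathcal T_\lambda(\pi)$ satisfies
\[
\frac1n\sum_{y\in[n]}d(y)\le C\lambda(\log n+u),\qquad
\max_{y\in[n]}d(y)\le C\lambda(\log n+u)\log n.
\]
\end{theorem}

The initial tree is arbitrary here. So, after an increasing relabeling of the keys, the theorem applies to any segment of a schedule, with $n$ replaced by the number of distinct items in the segment. This gives a form of the working set theorem for a single moment of time.

\begin{corollary}\label{WS}
Fix a schedule, a moment in it, and a number $w\ge2$ not exceeding the number of items requested so far. In the splay tree, the $w$ most recently requested items have expected mean depth $O(\log w)$ and expected maximum depth $O(\log^2w)$.
\end{corollary}

A union bound over time also shows that, for a splay tree grown from the empty tree by a schedule of polynomial length, with high probability {\em every} request costs at most a constant times $\log^2 n$.

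The gap between the mean depth and the height in Theorem \ref{B} cannot be removed.

\begin{theorem}\label{C}
There are schedules of length $O(n^{3/2})$ for which, with probability tending to $1$, some sequence of $2$-local rearrangements grows from the empty tree a tree of height at least
\[
\frac1{100}\left(\frac{\log n}{\log\log n}\right)^2.
\]
\end{theorem}

\noindent{\bf Note.} The rule in Theorem \ref{C} looks ahead, and it is not splaying. We do not determine the exact order of the height for splaying under an arbitrary schedule, nor do we prove that splay trees have limiting rank fractions. See Section \ref{last}.

\section{Ancestors of the recently requested keys}
The rearrangements enter the upper bounds only through the following deterministic lemma. It charges every ancestor of a requested key to a {\em first} request, so that repetitions play no further role.

\begin{lemma}\label{pull}
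Serve any sequence of requests, from any tree, by $\lambda$-local rearrangements. Let $x_1,\dots,x_j$ be the distinct requested keys in the order of their first requests. Let $G_i$ be the component of $\mathbb R\setminus\{x_1,\dots,x_{i-1}\}$ that contains $x_i$. Then there are sets $D_i\subset G_i$, with $|D_i|\le3\lambda$, whose union contains all ancestors of $x_1,\dots,x_j$ in the final tree.
\end{lemma}

\begin{proof}
Consider one request, for a key $x$. Let $W$ be the set of keys requested earlier and $U$ the set of their ancestors before the rearrangement. Let $U'$ be the set of ancestors of $W\cup\{x\}$ after it. By (L2), a new ancestor of any vertex was an ancestor of $x$. Hence $U'\subset U$ if $x\in W$.

Suppose now that this is the first request for $x=x_i$, and put $D_i=U'\setminus U$. Take $z\in D_i$ with $z\ne x$. By (L1), $z$ is a new ancestor of some $w\in W$, so $z$ was an ancestor of $x$. It was therefore an ancestor of every key in the closed interval between $z$ and $x$. As $z\notin U$, this interval misses $W$. Thus $z\in G_i$.

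The endpoint of $G_i$ on the side of $w$ belongs to $W$ and lies in the closed interval between $z$ and $w$. So $z$ is a new ancestor of that endpoint. By (L3), $|D_i|\le2\lambda+1$.
\end{proof}

We apply the lemma on all time scales. A {\em level} is a number $\ell\in\{1,2,4,\dots\}$. Put $j_\ell=\lceil n/\ell\rceil$, so that $j_\ell\le 2n/\ell$ for $\ell\le n$. Consider the shortest suffix of $\sigma$ with $j_\ell$ distinct items, and let $x_i^\ell$ and $G_i^\ell$ be as in Lemma \ref{pull} for this suffix. Since $\sigma$ is fixed, $(x^\ell_i)_{i\le j_\ell}$ is a uniformly random ordered sample from $[n]$ without replacement. We shall need no independence between levels.

Let $W_\ell$ be the set of these $j_\ell$ keys. For a fixed $F\subset[n]$,
\begin{equation}\label{miss}
\pr(W_\ell\cap F=\emptyset)\le(1-|F|/n)^{j_\ell}\le e^{-|F|/\ell}.
\end{equation}

Given $T\in\mathcal T_\lambda(\pi)$, let $U_\ell$ be the set of ancestors of $W_\ell$ in $T$. Then $W_1=[n]$ and $U_1\supset U_2\supset U_4\supset\cdots$. For $z\in U_1$, the set $J(z)=T_z\cap[n]$ is a nonempty interval of integers. Write $s(z)=|J(z)|$, and let $\bar z$ be a point of $J(z)$ nearest to $z$. No point of $[n]$ lies strictly between $z$ and $\bar z$.

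By Lemma \ref{pull}, we can therefore give each $z\in U_\ell$ an {\em index} $i=i_\ell(z)\le j_\ell$ in such a way that
\begin{equation}\label{index}
\bar z\in\overline{G_i^\ell},\quad\text{and each index is used at most $3\lambda$ times on each level.}
\end{equation}
Here $\overline{G_i^\ell}$ is the closure of $G_i^\ell$.

Fix a real parameter $\kappa\ge12$. Call $z$ {\em early} if, for some level $\ell\le n$, we have $z\in U_\ell$ and $i_\ell(z)\le j_\ell e^{-\kappa}$. The intervals $G_i^\ell$ with small $i$ tend to be long, so we have little control over where the early vertices lie. However, \eqref{index} shows that there are few of them:
\begin{equation}\label{early}
\#\{\text{early vertices}\}\le3\lambda e^{-\kappa}\sum_{\ell\le n}j_\ell\le12\lambda ne^{-\kappa}.
\end{equation}

The other vertices are controlled by a property of $\pi$ alone. Let $I\subset[n]$ be an interval of $m$ integers, and let $\ell\le m$ be a level. Cut $I$, from left to right, into $M=\lceil m/\ell\rceil$ {\em cells} of $\ell$ integers, the last cell possibly shorter. For $t\in\{1,2,4,\dots\}$, cut $I$ in the same way into {\em blocks} of $t\ell$ integers. Let $B_t$ be the number of blocks of full length that miss $W_{2\ell}$.

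Call $I$ {\em tame} if the following two conditions hold on every level $\ell\le m$.
\begin{itemize}
\item[(T1)] For every union $E$ of $N\ge1$ cells,
\[
\#\bigl\{i: j_\ell e^{-\kappa}<i\le j_\ell,\ \overline{G_i^\ell}\cap E\neq\emptyset\bigr\}\le40\bigl(N\log(eM/N)+\kappa\bigr).
\]
\item[(T2)] For every $t$, $\ tB_t\le4(Me^{-t/4}+\kappa)$.
\end{itemize}
Call $I$ {\em regular} if all its subintervals, including $I$, are tame.

\begin{lemma}\label{reg}
An interval of $m\le e^{\kappa/4}$ integers is regular with probability at least $1-2\kappa^2e^{-\kappa/2}$.
\end{lemma}

\begin{proof}
{\bf (i)} Suppose that events $A_i$ satisfy $\pr(\bigcap_{i\in S}A_i)\le\prod_{i\in S}p_i$ for all sets $S$, and let $Y$ count the events that occur. Expanding $\prod_i\bigl(1+(e^\theta-1)1_{A_i}\bigr)$, we get
\begin{equation}\label{mgf}
\ex\, e^{\theta Y}\le\exp\bigl((e^\theta-1)\mu\bigr),\qquad \mu:=\sum_ip_i,\quad\theta>0.
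\end{equation}
In particular, $\pr(Y\ge2\mu+u)\le e^{-u}$.

{\bf (ii)} Fix $\ell$ and $E$, and drop $\ell$ from the notation. Put $\phi=N\log(eM/N)\ge N$. Every index counted in (T1) is counted by at least one of
\begin{align*}
Y_1&=\#\{i\le jN/M: x_i\in I\},\\
Y_2&=\#\{i\le j: x_i\in E\},\\
Y_3&=\#\{i>je^{-\kappa}: \overline{G_i}\text{ contains an endpoint of }I\},\\
Y_4&=\#\{i>jN/M: \overline{G_i}\text{ contains an endpoint of a cell of }E\}.
\end{align*}
Indeed, $Y_1$ and $Y_3$ cover the indices $i\le jN/M$, while $Y_2$ and $Y_4$ cover the rest. We sample without replacement, so part {\bf (i)} applies to $Y_1$ with $p_i=m/n$, and to $Y_2$ with $p_i=|E|/n$. In both cases $\mu\le jN\ell/n\le2N$.

For $Y_3$ and $Y_4$ we use backwards analysis \cite{Se}. Reveal the set $\{x_1,\dots,x_j\}$, and then $x_j,x_{j-1},\dots$ in turn. Given what has been revealed before it, $x_i$ is uniform on the known set $\{x_1,\dots,x_i\}$. A fixed point $y$ lies in $\overline{G_i}$ only if $x_i$ is $y$, or is the nearest member of this set on one side of $y$. This has conditional probability at most $3/i$. Since $\sum_{a<i\le j}1/i\le1+\log(j/a)$ for $0<a\le j$, part {\bf (i)} applies to $Y_3$ with $\mu\le6(1+\kappa)$, and to $Y_4$ with $\mu\le6\phi$.

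Take $u=2\phi+\kappa$. With probability at least $1-4e^{-u}$,
\[
Y_1+\dots+Y_4\le2(4N+6+6\kappa+6\phi)+4u\le40(\phi+\kappa).
\]
There are $\binom MN\le e^{\phi}$ choices of $E$ with $N$ cells. So (T1) fails on a given level with probability at most $4e^{-\kappa}\sum_{N\ge1}e^{-N}\le4e^{-\kappa}$.

{\bf (iii)} By \eqref{miss}, any $a$ given full blocks all miss $W_{2\ell}$ with probability at most $e^{-at/2}$. Taking $\theta=t/4$ in \eqref{mgf}, we obtain $\ex\, e^{tB_t/4}\le\exp(Me^{-t/4})$. Hence (T2) fails for a given pair $(\ell,t)$ with probability at most $e^{-\kappa}$. It cannot fail when $t>m$.

There are at most $\kappa$ powers of two not exceeding $m$. So $I$ fails to be tame with probability at most $(4\kappa+\kappa^2)e^{-\kappa}\le2\kappa^2e^{-\kappa}$. The same bound holds for each of its at most $m^2\le e^{\kappa/2}$ subintervals.
\end{proof}

The next lemma describes the tree inside a regular interval. It involves no probability.

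\begin{lemma}\label{inside}
There is an absolute constant $K\ge1$ with the following property. Let $I$ be a regular interval of $m\le e^{\kappa/4}$ integers, and let $T\in\mathcal T_\lambda(\pi)$. Let $Z\subset U_1$ be a set of vertices $z$ that are not early and satisfy $J(z)\subset I$. Then:

{\bf (i)} on each level $\ell\le m$, we have $|Z\cap U_\ell|\le K\lambda(m/\ell+\kappa)$, and $s(z)<32\kappa\ell$ for all $z\in Z\setminus U_{2\ell}$;

{\bf (ii)} $\sum_{z\in Z}s(z)\le K\lambda\kappa m$;

{\bf (iii)} each $y\in I$ has at most $K\lambda\kappa(1+\log m)$ ancestors in $Z$.
\end{lemma}

\begin{proof}
Use \eqref{index}, (T1) and the inequality $\log(ex)\le2\sqrt x$. For every union $E$ of $N$ cells on level $\ell$, they give
\begin{equation}\label{count}
\#\{z\in Z\cap U_\ell:\bar z\in E\}=O\bigl(\lambda(\sqrt{NM}+\kappa)\bigr).
\end{equation}

Next let $z\in Z\setminus U_{2\ell}$, so that $J(z)$ misses $W_{2\ell}$, and suppose $s(z)\ge2t\ell$. Then $J(z)$ contains a full block which is either the block of $\bar z$ or a neighbor of it. Indeed, if the block of $\bar z$ does not qualify, then $J(z)$ extends beyond that block on one side only, and by more than $t\ell$ points. By (T2), the points $\bar z$ of all such vertices lie in a union of at most
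\begin{equation}\label{cells}
3tB_t\le12(Me^{-t/4}+\kappa)
\end{equation}
cells. For $t>8\kappa$, (T2) gives $tB_t\le4(1+\kappa)<t$. So $B_t=0$, and there are no such vertices at all.

{\bf (i)} For the first claim take $E=I$ in \eqref{count}. For the second take the power of two $t\in(8\kappa,16\kappa]$ in the last remark.

{\bf (ii)} Let $\ell^*$ be the largest level not exceeding $\max(1,m/\kappa)$. Then $m/\ell^*\le2\kappa$. By {\bf (i)}, the set $Z\cap U_{\ell^*}$ has $O(\lambda\kappa)$ members, and they contribute $O(\lambda\kappa m)$ to the sum.

The remaining vertices are divided among the sets $Z_\ell=Z\cap(U_\ell\setminus U_{2\ell})$ with $\ell<\ell^*$. On these levels $M\ge\kappa$. So $|Z_\ell|=O(\lambda M)$, and by \eqref{count} and \eqref{cells},
\[
\#\{z\in Z_\ell:s(z)\ge2t\ell\}=O\bigl(\lambda(Me^{-t/8}+\sqrt{\kappa M})\bigr).
\]
Sum over the powers of two $t\le8\kappa$, and use $\ell M\le2m$:
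\begin{align*}
\sum_{z\in Z_\ell}s(z)&\le2\ell|Z_\ell|+\sum_{t\le8\kappa}4t\ell\cdot\#\{z\in Z_\ell:s(z)\ge2t\ell\}\\
&=O\bigl(\lambda\ell(M+\kappa\sqrt{\kappa M})\bigr)
=O\Bigl(\lambda m\bigl(1+\kappa\sqrt{\kappa\ell/m}\,\bigr)\Bigr).
\end{align*}
There are at most $\kappa$ levels $\ell<\ell^*$. The numbers $\sqrt{\kappa\ell/m}$ for these levels are at most $1$ and form a geometric progression with ratio $\sqrt2$. The total is therefore $O(\lambda\kappa m)$.

{\bf (iii)} Let $\ell\le m$, and define $Z_\ell$ as above. By {\bf (i)}, an ancestor $z\in Z_\ell$ of $y$ has $\bar z\in I':=I\cap[y-32\kappa\ell,y+32\kappa\ell]$. The interval $I'$ is tame and $\ell\le|I'|\le65\kappa\ell$. Condition (T1) for $I'$, with $E=I'$, shows that there are $O(\lambda\kappa)$ such ancestors. For the largest level $\ell\le m$, the whole set $Z\cap U_\ell$ has $O(\lambda\kappa)$ members by {\bf (i)}. It remains to sum over the levels.
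\end{proof}

\section{Distances from the root and from the leaves}

\begin{proof}[Proof of Theorem \ref{B}]
Take $\kappa=C_0(\log n+u)$. For a large enough absolute $C_0$, we have $\kappa\ge12$, $n\le e^{\kappa/4}$ and $2\kappa^2e^{-\kappa/2}\le e^{-u}$. By Lemma \ref{reg}, the interval $[n]$ is regular with probability at least $1-e^{-u}$. No vertex is early, since $j_\ell e^{-\kappa}<1$.

On this event, Lemma \ref{inside} applies to every $T\in\mathcal T_\lambda(\pi)$, with $I=[n]$ and $Z=U_1$. Its part {\bf (ii)} bounds the mean depth, because $\sum_{y\in[n]}d(y)\le\sum_{z\in U_1}s(z)$. Its part {\bf (iii)} bounds the maximum depth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\kappa\ge12$ and $\Lambda=e^{\kappa/4}$. For $T\in\mathcal T_\lambda^0(\pi)$ we have $U_1=[n]$ and $J(z)=T_z$.

{\bf (a)} For each power of two $h\le\Lambda/4$, call the nonempty intervals
\[
(2ah,\,2ah+4h]\cap[n],\qquad a=0,1,2,\dots,
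\]
{\em standard}. For a given $h$, each key lies in at most two of them. If $|T_v|\le\Lambda/4$, choose $h$ with $h\le|T_v|<2h$. Then $T_v$ lies in a standard interval of $m\le4|T_v|\le\Lambda$ integers.

Call $v$ {\em exceptional} if it lies in an irregular standard interval, or lies in a standard interval containing an early vertex, or has $|T_v|>\Lambda/4$. We count the three kinds separately.

The first kind depends only on $\pi$. By Lemma \ref{reg}, the expected number of such vertices is at most $\kappa\cdot2n\cdot2\kappa^2e^{-\kappa/2}$.

The standard intervals containing a given key have total length at most $\sum_h8h\le4\Lambda$. By \eqref{early}, every $T$ has at most $48\lambda n\Lambda e^{-\kappa}$ vertices of the second kind.

The third kind occurs only if $n>\Lambda/4$. In that case take the level $\ell\in(\sqrt\Lambda/2,\sqrt\Lambda]$; it is less than $n$. Every $T$ has $|U_\ell|\le3\lambda j_\ell\le12\lambda n/\sqrt\Lambda$. Suppose that $|T_v|>\Lambda/4$ and $v\notin U_\ell$. Then one of the two intervals of $\lceil\Lambda/8\rceil$ integers with endpoint $v$ lies in $[n]$ and misses $W_\ell$. This condition depends only on $\pi$. By \eqref{miss}, its probability is at most $2e^{-\sqrt\Lambda/8}\le16/\sqrt\Lambda$.

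Adding the three bounds, we obtain
\begin{equation}\label{exc}
\ex\max_{T\in\mathcal T^0_\lambda(\pi)}\#\{\text{exceptional vertices}\}=O\bigl(\lambda ne^{-\kappa/8}\bigr).
\end{equation}

{\bf (b)} Suppose that $v$ is not exceptional. Apply Lemma \ref{inside} with $Z=T_v$ and with $I$ the standard interval found in {\bf (a)}. Its part {\bf (iii)} gives $H(v)\le K\lambda\kappa^2$. We claim that $R(v)\le520K\lambda\kappa$.

This is clear if $|T_v|<4K\lambda\kappa$, so assume the opposite. Take the level $\ell$ with $8K\lambda\le\ell<16K\lambda$. Then $2\ell\le|T_v|\le m$, and part {\bf (i)} gives
\[
|T_v\cap U_{2\ell}|\le K\lambda\left(\frac{4|T_v|}{2\ell}+\kappa\right)\le\frac{|T_v|}2.
\]
By part {\bf (ii)}, the distances from $v$ to its descendants add up to at most $\sum_{z\in T_v}|T_z|\le4K\lambda\kappa|T_v|$. Hence some $z\in T_v\setminus U_{2\ell}$ is within distance $8K\lambda\kappa$ of $v$. By part {\bf (i)} again, $|T_z|<32\kappa\ell<512K\lambda\kappa$. Any leaf of $T_z$ proves the claim.

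{\bf (c)} Choose $\kappa=k/(521K\lambda)$ for the rank, and $\kappa=\sqrt{k/(2K\lambda)}$ for the height. If $\kappa\ge12$, every vertex counted in the theorem is exceptional, and \eqref{exc} applies. If $\kappa<12$, the trivial bound $n$ is already $O(ne^{-\kappa/8})$.
\end{proof}

\section{A lower bound for the height}

\begin{proof}[Proof of Theorem \ref{C}]
{\bf (i)} {\em The rearrangements.} We give the keys distinct priorities and keep the tree decreasing with respect to them. Thus $z$ is an ancestor of $y$ exactly when $z$ has the highest priority in the closed interval between $z$ and $y$. A new leaf receives the lowest priority. To {\em promote} a key is to give it a priority above all others.

On a request for $x$ we may first promote one proper ancestor $z$ of $x$, and we then promote $x$. Only $x$ and $z$ can become new ancestors of anything. A subtree that does not contain $x$ does not contain $z$ either, so it is unaffected. Hence this rearrangement is $2$-local.

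{\bf (ii)} {\em The schedule.} Put $h=\lfloor\sqrt n\rfloor$ and $k=\lfloor\log n/(10\log\log n)\rfloor$. Take three disjoint ordered lists $\mathsf P,\mathsf Q,\mathsf R$ of $h$ items each. Call these items {\em hot} and the others {\em cold}. The schedule has one {\em round} for each cold item. The round consists of the list $\mathsf P$, that item, the list $\mathsf Q$ and the list $\mathsf R$, in this order.

We claim that, with probability tending to $1$, there are $3k$ keys
\begin{equation}\label{lucky}
r_1<\dots<r_k<q_k<\dots<q_1<p_k<\dots<p_1,
\end{equation}
consecutive among the hot keys, with two properties. First, the items with keys $p_1,\dots,p_k$ occur in $\mathsf P$ in this order, and likewise for the $q_a$ in $\mathsf Q$ and the $r_a$ in $\mathsf R$. Second, the interval $I_0=(r_k,q_k)$ contains at least $n^{1/4}$ cold keys.

To see this, reveal the set of hot keys and take $\lfloor h/k\rfloor$ disjoint groups of $3k$ consecutive ones. The expected number of pairs of hot keys within distance $n^{1/4}+1$ is $O(n^{1/4})=o(h/k)$. So, with probability tending to $1$, at least $g=\lfloor h/(6k)\rfloor$ groups have the second property.

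Now reveal the items of $g$ such groups, one group at a time. This uses at most $h/2$ items, so each key comes from the prescribed list with conditional probability at least $1/6$. Given the lists for a group, its three orders are correct with probability $(k!)^{-3}$. Thus, for large $n$, each group has the first property with conditional probability at least $(6k)^{-3k}\ge n^{-1/3}$. The claim follows, since $gn^{-1/3}\to\infty$.

{\bf (iii)} {\em One round.} Fix keys as in \eqref{lucky}. Call a set $S$ of at most $k$ vertices in $I_0$ {\em raised} if their priorities decrease from left to right and exceed those of all other vertices in $(r_k,p_1]$. The empty set is always raised.

Suppose $S$ is raised at the start of a round with cold key $x$. Promote the members of $S$ smaller than $x$, in increasing order, at the requests for $p_1,p_2,\dots$. Serve $x$. Then promote the members of $S$ larger than $x$, in increasing order, at the requests for $q_1,q_2,\dots$. Each of these promotions is allowed, because no key between the promoted key and the requested key has yet been promoted in this round.

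Now the priorities in $S\cup\{x\}$ increase from left to right and exceed those of all other vertices in $[r_1,q_k)$. Choose any $S'\subset(S\cup\{x\})\cap I_0$ with $|S'|\le k$. We may promote its members, in decreasing order, at the requests for $r_1,r_2,\dots$. After that, $S'$ is raised.

Consequently, given any set $S^*$ of $k$ cold keys in $I_0$, we can collect its members as they arrive. In the round of the last arrival we take either $S'=S^*$ or $S'=\emptyset$. This leaves $S^*$ with the $k$ highest priorities in $I_0$, decreasing or increasing from left to right as we wish.

{\bf (iv)} {\em The deep vertex.} Define nested open intervals $I_0\supset I_1\supset\cdots$ as follows. Suppose $I_i$ contains $n_i\ge k$ cold keys, and let $S_i$ be the $k$ of them that are requested last. Let $I_{i+1}$ be a component of $I_i\setminus S_i$ with the most cold keys. Then $n_{i+1}+1\ge(n_i+1)/(k+1)$. So we reach an interval $I_L$ that still contains a key $y$, with
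\[
L=\left\lfloor\frac{\log n}{4\log(k+1)}\right\rfloor-1.
\]

All keys of $S_{i+1}$ arrive before all keys of $S_i$. We can therefore apply {\bf (iii)} to $S_{L-1},\dots,S_0$ in turn, starting each time from the empty raised set. If at least half of $S_i$ lies to the left of $y$, we leave its priorities decreasing; otherwise we leave them increasing. At least $k/2$ members of $S_i$ are then ancestors of $y$. They remain so, because no key of $I_i$ is promoted afterwards. Therefore
\[
d(y)\ge\frac{kL}2=\left(\frac1{80}+o(1)\right)\left(\frac{\log n}{\log\log n}\right)^2.\qedhere
\]
\end{proof}

\section{A variation and two conjectures}\label{last}
Theorem \ref{B} and Corollary \ref{WS} also hold for the geometric Greedy algorithm of Demaine, Harmon, Iacono, Kane and P\u{a}tra\c{s}cu \cite{DHIKP}. There each key carries a time stamp. Call $z$ an ancestor of $y$ if its stamp is strictly later than that of every other key in the closed interval between them, and let $d(y)$ count the proper ancestors of $y$. A request for $x$ costs $d(x)+1$ and stamps all ancestors of $x$ with the current time.

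The descendants of a key are again consecutive. After the request, $x$ is its own only ancestor, and a new ancestor of any key was an ancestor of $x$. Each key gains at most one ancestor on each side. The proofs of Lemmas \ref{pull} and \ref{inside} and of Theorem \ref{B} use no other property of the ancestor relation, so they apply with $\lambda=2$.

The construction for Theorem \ref{C} needs to know where the next cold key will fall. We see no way for splaying to imitate it.

\begin{conjecture}
Uniformly over all schedules, the splay tree grown from the empty tree has expected height $O(\log n)$.
\end{conjecture}

By Theorem \ref{A}, every subsequential limit of the rank distribution in a splay tree is a probability distribution with an exponential moment. We have not been able to prove that the limit is unique, or to prove the analogue of the lower bound in \eqref{BP}.

\begin{conjecture}
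For the splay tree grown from the empty tree by the schedule $12\cdots n$, the expected fraction of vertices of rank $k$ has a limit as $n\to\infty$. These limits decay no faster than exponentially in $k$.
\end{conjecture}

\begin{thebibliography}{99}
\bibitem{Al} D. Aldous, Asymptotic fringe distributions for general families of random trees, {\em Ann. Appl. Probab.} {\bf 1} (1991), 228--266.
\bibitem{AM} B. Allen and I. Munro, Self-organizing binary search trees, {\em J. ACM} {\bf 25} (1978), 526--535.
\bibitem{Bo} M. B\'ona, $k$-protected vertices in binary search trees, {\em Adv. Appl. Math.} {\bf 53} (2014), 1--11.
\bibitem{BP} M. B\'ona and B. Pittel, On a random search tree: asymptotic enumeration of vertices by distance from leaves, {\em Adv. Appl. Probab.} {\bf 49} (2017); arXiv:1412.2796.
\bibitem{BP2} M. B\'ona and B. Pittel, Random increasing plane trees: asymptotic enumeration of vertices by distance from leaves, arXiv:2108.04989.
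\bibitem{BCFL} P. Bose, S. Collette, R. Fagerberg and S. Langerman, De-amortizing binary search trees, {\em Proc. ICALP} (2012).
\bibitem{CGKMS} P. Chalermsook, M. Goswami, L. Kozma, K. Mehlhorn and T. Saranurak, Self-adjusting binary search trees: what makes them tick?, {\em Proc. ESA} (2015); arXiv:1503.03105.
\bibitem{Ch} P. Chmel, B. Haeupler, R. Hlad\'ik, M. Kouck\'y, A. Roeyskoe, V. Rozho\v{n}, O. Sladk\'y and R. E. Tarjan, Splay trees are almost dynamically optimal, arXiv:2607.18498.
\bibitem{DHIKP} E. D. Demaine, D. Harmon, J. Iacono, D. Kane and M. P\u{a}tra\c{s}cu, The geometry of binary search trees, {\em Proc. SODA} (2009).
\bibitem{DJ} L. Devroye and S. Janson, Protected nodes and fringe subtrees in some random trees, {\em Electron. Commun. Probab.} {\bf 19} (2014); arXiv:1310.0665.
\bibitem{HIJ} C. Holmgren, J. Ischebeck and S. Janson, Fringe subtrees of split trees and fractional split trees, arXiv:2603.21780.
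\bibitem{HJ} C. Holmgren and S. Janson, Fringe trees, Crump--Mode--Jagers branching processes and $m$-ary search trees, {\em Probab. Surv.} {\bf 14} (2017); arXiv:1601.03691.
\bibitem{Ia} J. Iacono, Key-independent optimality, {\em Algorithmica} {\bf 42} (2005), 3--10.
\bibitem{LT} C. C. Levy and R. E. Tarjan, A foundation for proving Splay is dynamically optimal, arXiv:1907.06310.
\bibitem{MS} V. J. Maci\'a and B. Stufler, Uniform integrability of the distance to the nearest leaf in random trees, arXiv:2606.15339.
\bibitem{Se} R. Seidel, Backwards analysis of randomized geometric algorithms, in {\em New Trends in Discrete and Computational Geometry}, Springer, 1993.
\bibitem{ST} D. D. Sleator and R. E. Tarjan, Self-adjusting binary search trees, {\em J. ACM} {\bf 32} (1985), 652--686.
\end{thebibliography}

\end{document}
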